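\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fw}{\mathfrak w}
\newcommand{\cR}{\mathcal R}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Lie}{\mathrm{Lie}}

\begin{document}
\title{Lie 2-algebras, Dirac structures and the orbit method}
\author{Claude}
\date{Autonomous unpublished manuscript}
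\maketitle

\begin{abstract}
We establish an orbit method for split solvable Lie 2-algebras, strict or not. The role of the Lie-Poisson structure is played by the Courant algebroid on the dual of the Lie 2-algebra. Homogeneous unitary 2-representations correspond to orbits of Dirac structures supported at a point. The irreducible intertwiners between two of them form a space homeomorphic to a double coset space of the corresponding Lagrangian subgroups. The spectral measure class of a composition of intertwiners is given by multiplying double cosets. As an application, every Manin pair with split solvable double gives a category of Hilbert bundles with a tensor product, for which the same statements hold. For a complete Manin triple, its irreducible objects are the dressing orbits, and its tensor product is governed by the multiplication of the dual Poisson group.
\end{abstract}

\section{Introduction}

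The orbit method was discovered by Kirillov \cite{Kirillov} for nilpotent Lie groups and extended by Bernat to exponential ones \cite{Bernat}. It identifies the unitary dual of such a group with the space of symplectic leaves in the dual of its Lie algebra. The identification is a homeomorphism \cite{LL}, and it turns restriction, induction and tensor products into elementary operations on orbits \cite{FL,Lipsman}. This is one of the main reasons for studying the Lie-Poisson structure.

For a Lie 2-algebra $\fg=\fg_0\oplus\fg_{-1}$ \cite{BC}, Lang, Sheng and Xu \cite{LSX} constructed a Courant algebroid
$$E=\fg_{-1}^*\times(\fg_0\oplus\fg_0^*)\longrightarrow\fg_{-1}^*$$
and an associated quasi-Poisson groupoid, which they proposed as the counterpart of the Lie-Poisson structure. It is natural to test this proposal by asking whether $E$ describes the representation theory of the corresponding 2-group. We show that it does for split solvable Lie 2-algebras, a class containing all nilpotent ones.

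Representations of Lie 2-groups on categories of measurable Hilbert bundles were introduced by Crane, Sheppeard and Yetter \cite{CS,CY}, and a relation with the orbit method was noticed in \cite{CS} for the Poincar\'e 2-group. Baez, Baratin, Freidel and Wise \cite{BBFW} described the representations and intertwiners of strict skeletal 2-groups by equivariant bundles. Those 2-groups have trivial Postnikov class. Nontrivial classes were treated for finite-dimensional 2-vector spaces by Elgueta \cite{Elgueta}, and in the language of module categories over finite groups by Ostrik \cite{Ostrik}. Here the Postnikov class is arbitrary, and the answer is expressed in terms of $E$ alone.

Every split solvable Lie 2-algebra is equivalent to a finite-dimensional split solvable crossed module $\fw\to\fh$ (Proposition \ref{pro:strict}). For a crossed module, $E$ comes from an affine action of the group $D=T^*H$ on $\fw^*$. A Dirac structure supported at $\alpha\in\fw^*$ is the Lie algebra of a Lagrangian subgroup $L\subset D$ fixing $\alpha$. Our main results, Theorems \ref{thm:objects}, \ref{thm:morphisms} and \ref{thm:composition}, give the following correspondences:
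$$
\begin{array}{rcl}
\mbox{homogeneous 2-representations}&\longleftrightarrow& D\mbox{-orbits of Dirac structures }(\alpha,\fl),\\[1mm]
\mbox{irreducible intertwiners }\rho_2\to\rho_1&\longleftrightarrow& L_1\backslash\{d\in D:\ d\alpha_2=\alpha_1\}/L_2,\\[1mm]
\mbox{composition of intertwiners}&\longleftrightarrow&\mbox{multiplication in }D.
\end{array}
$$
The second line is a homeomorphism for the Fell topology. The orbit spaces on the right do not depend on the strict model (Proposition \ref{pro:transversal}). For $\fw=0$ and $L_1=L_2=H$, the second line is the usual correspondence between $\widehat H$ and $H\backslash T^*H/H=\fh^*/H$.

Although the dual of a Lie 2-algebra is a linear object, these results apply to nonlinear Poisson structures. Every Manin pair with split solvable double occurs as the transversal structure of a Dirac structure in some $E$. We thus obtain an orbit method for all such Manin pairs at once (Theorem \ref{thm:manin} and Corollary \ref{cor:dressing}). A correspondence between irreducible representations and dressing orbits was found by Kahng \cite{Kahng} for certain quantum Heisenberg groups, who proposed to develop a general orbit theory of this kind.

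Several ideas are borrowed. The parametrization by Lagrangian subalgebras is modelled on Drinfeld's description of Poisson homogeneous spaces \cite{Drinfeld}, and the description of intertwiners by bundles on $H$ is the continuous form of the one in \cite{Ostrik}. For recent work on continuous symmetries in field theory involving Lagrangian subalgebras and twisted Hilbert bundles on Lie groups, see \cite{Xu,Jia}. Our analytic input is the classical orbit method, which we use and do not reprove. The results have three limitations. They do not cover non-solvable Lie 2-algebras such as the string Lie 2-algebra. They concern transitive 2-representations with connected stabilizers. Finally, compositions are determined only up to multiplicities.

\vspace{2mm}
\noindent{\bf Notations:} Lie algebras are real and finite-dimensional, and Hilbert spaces are separable. Adjoint, coadjoint and dual actions are written by juxtaposition. For a subspace $\fk\subset\fh$, its annihilator in $\fh^*$ is $\fk^\circ$. For two representations, $M\approx M'$ means that their countably infinite multiples are equivalent. For a type I algebra, this says that they have the same spectral measure class. Direct integrals over a manifold refer to its Lebesgue measure class.

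\section{Preliminaries}

A {\bf crossed module} is a linear map $\partial:\fw\to\fh$, where $\fh$ is a Lie algebra and $\fw$ is an $\fh$-module, such that
$$\partial(xm)=[x,\partial m],\qquad (\partial m)n=-(\partial n)m,\qquad\forall\, x\in\fh,\ m,n\in\fw.$$
Then $[m,n]=(\partial m)n$ is a Lie bracket on $\fw$. Crossed modules are the Lie 2-algebras with $l_3=0$. The simply connected groups of $\fw$ and $\fh$ form a crossed module of Lie groups $\partial:W\to H$, that is, a strict Lie 2-group.

A Lie 2-algebra is determined up to equivalence by the Lie algebra $\fa=\mathrm{coker}\,l_1$, the $\fa$-module $V=\ker l_1$ and a class $[\theta]\in H^3(\fa,V)$ \cite{BC}. For a crossed module, choose a linear section $s:\fa\to\fh$ and a map $c:\wedge^2\fa\to\fw$ with $\partial c(x,y)=[sx,sy]-s[x,y]$. Then
\begin{equation}\label{eq:theta}
\theta(x,y,z)=(sx)c(y,z)-c([x,y],z)+c.p.
\end{equation}

\begin{defi}
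A real module is {\bf triangular} if it has a complete flag of submodules. A Lie algebra, or its simply connected group, is {\bf split solvable} if the adjoint module is triangular. A Lie $2$-algebra is split solvable if $\fa$ is split solvable and $V$ is triangular. A crossed module is split solvable if $\fh$ is split solvable and $\fw$ is triangular.
\end{defi}

We use the following standard facts about a split solvable group $N$ \cite{Bernat,GOV}. The exponential map is a diffeomorphism. Connected subgroups are closed and split solvable, their intersections are connected, and the corresponding homogeneous spaces are diffeomorphic to vector spaces. Stabilizers of points in triangular linear or affine actions are connected, and the orbits are locally closed. The group $N$ has a faithful triangular representation, and its image is closed.

For $F\in\fn^*$, let $\pi_F$ be the irreducible unitary representation given by the Kirillov-Bernat construction.

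\begin{thm}\label{thm:classical}{\rm(\cite{Bernat,FL,LL,Lipsman})}
Let $N$ be a split solvable group.
\begin{itemize}
\item[\rm(i)] $N$ is of type I, and $F\mapsto\pi_F$ induces a homeomorphism $\fn^*/N\to\widehat N$. A connected normal subgroup acts trivially in $\pi_F$ if and only if $F$ vanishes on its Lie algebra. If $z$ is central, then $\exp z$ acts by $e^{iF(z)}$.
\item[\rm(ii)] Let $P$ be a connected abelian normal subgroup, and $N_0$ the stabilizer of $F|_{\Lie(P)}$. Then $\pi_F\cong\Ind_{N_0}^N\pi_{F|_{\fn_0}}$.
\item[\rm(iii)] For a connected subgroup $N'$ and $\varphi\in\fn'^*$, we have
$$\pi_F|_{N'}\approx\int^\oplus_{NF}\pi_{F'|_{\fn'}}\,dF',\qquad
\Ind_{N'}^N\pi_\varphi\approx\int^\oplus_{\{F:\,F|_{\fn'}=\varphi\}}\pi_F\,dF.$$
\end{itemize}
\end{thm}

Let a Lie group $\Gamma$ act on a manifold $Y$. A {\bf $\Gamma$-bundle} on $Y$ is a nondegenerate representation of $C_0(Y)\rtimes\Gamma$. Equivalently, it is a quasi-invariant measure class together with an equivariant measurable Hilbert bundle \cite{Williams}. Write $S_y$ for the stabilizer of $y$. A unitary representation of $S_y$ induces a $\Gamma$-bundle concentrated on the orbit of $y$. When $S_y$ is split solvable and $\varphi\in\fs_y^*$, we denote the bundle induced from $\pi_\varphi$ by $M(y,\varphi)$.

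\begin{lem}\label{lem:bundles}
Let $G$ and $\Gamma$ be split solvable groups, and let $\Gamma$ act on $G$ by left and right multiplications through a homomorphism $\Gamma\to G\times G$.
\begin{itemize}
\item[\rm(i)] The algebra $C_0(G)\rtimes\Gamma$ is of type I, and $(y,F)\mapsto M(y,F|_{\fs_y})$ is a continuous open map from $G\times\Lie(\Gamma)^*$ onto its spectrum. Two bundles $M(y,\varphi)$ and $M(y',\varphi')$ are equivalent if and only if $(y,\varphi)$ and $(y',\varphi')$ are conjugate under $\Gamma$.
\item[\rm(ii)] The fiber $\Omega$ of this map over an irreducible bundle $M$ is a submanifold. If $\Gamma'\subset\Gamma$ is a connected subgroup, with stabilizers $S'_y$ and irreducible bundles $M'(y,\varphi)$, then
$$M|_{\Gamma'}\approx\int^\oplus_\Omega M'(y,F|_{\fs'_y})\,d(y,F).$$
\end{itemize}
\end{lem}
\pf Choose a faithful triangular representation $r$ of $G$. Let $P$ be the space of functions on $G$ spanned by the entries of $r(g)$ and $r(g)^{-1}$. It is a triangular $\Gamma$-module, and evaluation is an equivariant closed embedding $G\subset P^*$. In particular, each $S_y$ is connected. The group $N=\Gamma\ltimes P$ is split solvable, and $C_0(G)\rtimes\Gamma$ is a quotient of
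$$C^*(N)=C_0(P^*)\rtimes\Gamma.$$
For $(y,F)\in P^*\times\Lie(\Gamma)^*=\fn^*$, the stabilizer of $y$ in $N$ is $S_y\ltimes P$. By Theorem \ref{thm:classical}(ii), $\pi_{(y,F)}$ is induced from $\pi_{F|_{\fs_y}}\otimes e^{iy}$. Hence it factors through the quotient exactly when $y\in G$, and it is then $M(y,F|_{\fs_y})$. The coadjoint action of $P$ fixes $y$ and translates $F$ by all elements of the annihilator of $\fs_y$. Thus (i) follows by restricting Theorem \ref{thm:classical}(i) to the closed invariant set $G\times\Lie(\Gamma)^*$. The fiber $\Omega$ is a coadjoint orbit of $N$, and (ii) is Theorem \ref{thm:classical}(iii) for $N'=\Gamma'\ltimes P$. \qed

\section{Lie $2$-algebras and Dirac structures}

We first pass to a strict model. The construction follows Hochschild \cite{Hochschild} and Wagemann \cite{Wagemann}. We include a proof because we need the model to be triangular.

\begin{pro}\label{pro:strict}
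Every split solvable Lie $2$-algebra is equivalent to a finite-dimensional split solvable crossed module.
\end{pro}
\pf Let $(\fa,V,[\theta])$ be its invariants, and $A$ the simply connected group of $\fa$. Let $\cR$ be the algebra of matrix coefficients of triangular representations of $A$. Under right translations, it is a union of finite-dimensional triangular modules. We claim that $H^j(\fa,\cR)=0$ for $j>0$.

Choose a basis $x_1,\dots,x_n$ of $\fa$ such that $x_{r+1},\dots,x_n$ is a basis of $[\fa,\fa]$. Define global coordinates on $A$ by
$$a=\exp(t_1x_1)\cdots\exp(t_rx_r)\exp\Big(\sum_{j>r}t_jx_j\Big).$$
Then $\cR$ is spanned by the products of polynomials in $t_1,\dots,t_n$ with exponentials $e^{c_1t_1+\cdots+c_rt_r}$, where $c_i\in\R$. Indeed, a triangular matrix coefficient has this form, because $[\fa,\fa]$ acts nilpotently and all eigenvalues are real. Conversely, these exponentials and $t_1,\dots,t_r$ clearly belong to $\cR$. For $j>r$, the function $t_j$ is a polynomial in the entries of the unipotent matrix $\exp(-t_rx_r)\cdots\exp(-t_1x_1)a$ in a faithful triangular representation, so it belongs to $\cR$ as well.

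Left invariant vector fields preserve $\cR$, and $a^{-1}da$ has coefficients in $\cR$ with respect to the $dt_j$. Therefore the Chevalley-Eilenberg complex of $\cR$ is the de Rham complex with coefficients in $\cR$. It is a tensor product of complexes in one variable, in each of which the derivative is surjective. This proves the claim.

The map $f\mapsto(a\mapsto af(a))$ identifies $\cR\otimes V$ with a sum of copies of $\cR$. Embed $V$ in $\cR\otimes V$ as the constant functions. By the claim, $\theta=dc$ for a 2-cochain $c$ with values in a finite-dimensional triangular submodule $\fw\supset V$. Modulo $V$, the cochain $c$ is a cocycle. Let $\fh$ be the abelian extension of $\fa$ by $\fw/V$ that it defines, acting on $\fw$ through $\fa$. The natural map $\fw\to\fh$ is a split solvable crossed module. By \eqref{eq:theta}, its invariants are $(\fa,V,[\theta])$. \qed\vspace{3mm}

From now on, $\partial:\fw\to\fh$ is a split solvable crossed module. Let $D=H\ltimes\fh^*$, with multiplication
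$$(h,\xi)(h',\xi')=(hh',\xi+h\xi').$$
This group is split solvable, and its Lie algebra $\fd=\fh\ltimes\fh^*$ carries the invariant pairing $\langle(x,\xi),(y,\eta)\rangle=\xi(y)+\eta(x)$. It acts on $\fw^*$ by
\begin{equation}\label{eq:action}
(h,\xi)\alpha=h\alpha+\xi\circ\partial.
\end{equation}
The stabilizer $D_\alpha$ is connected, and
\begin{equation}\label{eq:stab}
\fd_\alpha=\{(x,\xi):\ x\alpha+\xi\circ\partial=0\},\qquad
\fd_\alpha^\perp=\{(\partial m,\eta_m):\ m\in\fw\},
\end{equation}
where $\eta_m(x)=-\alpha(xm)$. The identity $(\partial m)n=-(\partial n)m$ says that $\fd_\alpha^\perp\subset\fd_\alpha$. An action with coisotropic stabilizers makes $\fw^*\times\fd$ a Courant algebroid \cite{LBM}. By \cite[Proposition 4.2]{LSX}, this is the Courant algebroid $E$, after the reflection $\alpha\mapsto-\alpha$ of the base.

\begin{defi}
A {\bf Dirac structure supported at a point} is a pair $(\alpha,\fl)$, where $\alpha\in\fw^*$ and $\fl$ is a Lagrangian subalgebra of $\fd$ contained in $\fd_\alpha$. We denote by $L$ the connected subgroup of $D$ with Lie algebra $\fl$.
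\end{defi}

This is the usual notion of a Dirac structure with support in $E$ \cite{BIS}, the support being $\{\alpha\}$. The group $D$ acts on such pairs. Note that $\fl=\fl^\perp$ contains $\fd_\alpha^\perp$, which is an ideal in $\fd_\alpha$.

For a Lie algebra $\mathfrak b$ and a closed form $\omega\in\wedge^3\mathfrak b^*$, let $T^*_\omega\mathfrak b$ be the quadratic Lie algebra obtained from $\mathfrak b\ltimes\mathfrak b^*$ by adding $\omega(x,y,\cdot)$ to the bracket of $x,y\in\mathfrak b$. Every quadratic Lie algebra with a Lagrangian ideal has this form, with $\mathfrak b$ the quotient and $\omega(x,y,z)=\langle[x,y],z\rangle$ computed on an isotropic complement. Cohomologous forms give isomorphic quadratic Lie algebras \cite{Bordemann}.

\begin{pro}\label{pro:transversal}
Restriction to $V$ identifies the $D$-orbits in $\fw^*$ with the $A$-orbits in $V^*$. If $\lambda=\alpha|_V$ has stabilizer $\fa_\lambda$, then
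$$\fd_\alpha/\fd_\alpha^\perp\cong T^*_{\lambda\circ\theta}\,\fa_\lambda.$$
Let $Q_\lambda$ be the simply connected group of this Lie algebra. The $D$-orbits of Dirac structures supported on $D\alpha$ correspond to its conjugacy classes of Lagrangian subalgebras. For two Dirac structures at $\alpha$, we have $L_1\backslash D_\alpha/L_2=\bar L_1\backslash Q_\lambda/\bar L_2$, where $\bar L_i$ is the image of $L_i$.
\end{pro}
\pf The forms $\xi\circ\partial$ are exactly those vanishing on $V$, which proves the first assertion. By \eqref{eq:stab}, the projection of $\fd_\alpha$ to $\fh$ has the preimage of $\fa_\lambda$ as its image, and $\fa^*$ as its kernel. For $\fd_\alpha^\perp$, the image is $\partial\fw$ and the kernel is the annihilator of $\fa_\lambda$ in $\fa^*$. So $\fd_\alpha/\fd_\alpha^\perp$ has the Lagrangian ideal $\fa_\lambda^*$, with quotient $\fa_\lambda$.

For $x\in\fa_\lambda$, define $\xi_x\in\fh^*$ by $\xi_x\circ\partial=-(sx)\alpha$ and $\xi_x\circ s=0$. The elements $\hat x=(sx,\xi_x)$ span an isotropic complement of this ideal. By \eqref{eq:theta},
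\begin{eqnarray*}
\langle[\hat x,\hat y],\hat z\rangle&=&\xi_z([sx,sy])+c.p.\ =\ \alpha\big((sz)c(x,y)\big)+c.p.\\
&=&\big(\lambda\circ\theta-d(\alpha\circ c)\big)(x,y,z).
\end{eqnarray*}
This gives the isomorphism. The connected subgroup with Lie algebra $\fd_\alpha^\perp$ is normal in $D_\alpha$, has quotient $Q_\lambda$, and lies in every $L$. The remaining assertions follow. \qed

\section{$2$-representations and Dirac structures}

An action of the 2-group $W\to H$ on the category of Hilbert bundles over a manifold $X$ is described by the following data. An element of $H$ moves a bundle and tensors it with a line bundle. An element $w\in W$ identifies the functor attached to $\partial w$ with the identity.

\begin{defi}
A {\bf unitary $2$-representation} is a triple $\rho=(X,\Sigma,\tau)$, where $X$ is an $H$-manifold on which $\partial W$ acts trivially, $\Sigma$ is a central extension of the Lie groupoid $H\ltimes X$ by $\T$, and $\tau:W\times X\to\Sigma$ is a smooth lift of $(w,x)\mapsto(\partial w,x)$. We require that $\tau$ be multiplicative in $w$, and that
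$$\sigma\tau(w,x)\sigma^{-1}=\tau(hw,hx)\quad\mbox{for all }\sigma\in\Sigma\mbox{ over }(h,x).$$
It is {\bf homogeneous} if $H$ acts transitively on $X$ with connected stabilizers.
\end{defi}

An isomorphism is an equivariant diffeomorphism together with a lift to the extensions that preserves $\tau$. We shall see in Corollary \ref{cor:schur} that allowing invertible intertwiners gives the same equivalence relation.

By a {\bf Lie triple} we mean a subalgebra $\fk\subset\fh$ containing $\partial\fw$, a central extension $\tilde\fk$ of $\fk$ by $\R z$, and a linear lift $\tau:\fw\to\tilde\fk$ of $\partial$ such that
\begin{equation}\label{eq:tau}
[\tilde x,\tau m]=\tau(xm),\qquad\forall\,\tilde x\in\tilde\fk,\ m\in\fw.
\end{equation}
Here and below, $x$ denotes the image of $\tilde x$ in $\fk$. Taking $\tilde x=\tau n$ shows that $\tau$ is a homomorphism. It integrates to a $K$-equivariant homomorphism $\tau:W\to\tilde K$ into the split solvable group of $\tilde\fk$.

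\begin{lem}\label{lem:triple}
Isomorphism classes of homogeneous $2$-representations correspond bijectively to Lie triples, up to isomorphism of extensions and conjugation by $H$.
\end{lem}
\pf Choose $x_0\in X$, with stabilizer $K$. The isotropy group $K^\Sigma$ of $\Sigma$ at $x_0$ is a central extension of the simply connected group $K$ by $\T$. Its Lie algebra and the derivative of $\tau(\cdot,x_0)$ form a Lie triple, and $K^\Sigma=\tilde K/\exp(2\pi\mathbb Zz)$. Since $X$ is contractible, the map $H\to X$ has a section, and this section lifts to $\Sigma$. These sections give compatible isomorphisms
$$H\ltimes X\cong X\times K\times X,\qquad\Sigma\cong X\times K^\Sigma\times X.$$
Moreover, $\tau(w,hx_0)=\sigma\tau(h^{-1}w,x_0)\sigma^{-1}$ for any $\sigma$ over $(h,x_0)$. Thus the triple determines $\rho$. Conversely, these formulas define a 2-representation from any Lie triple, the last one being independent of $\sigma$ by $K$-equivariance. Changing $x_0$ conjugates the triple. \qed\vspace{3mm}

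Given a Lie triple, choose $f\in\tilde\fk^*$ with $f(z)=1$. For $k\in K$, the form $kf-f$ vanishes on $z$, so it lies in $\fk^*$. Put
\begin{equation}\label{eq:L}
\alpha=-f\circ\tau,\qquad L=\{(k,\eta)\in D:\ k\in K,\ \eta|_\fk=kf-f\}.
\end{equation}

\begin{thm}\label{thm:objects}
Formula \eqref{eq:L} gives a bijection between isomorphism classes of homogeneous unitary $2$-representations and $D$-orbits of Dirac structures supported at a point.
\end{thm}
\pf Since $k\mapsto kf-f$ is a cocycle, $L$ is a connected subgroup of $D$. Its Lie algebra is the Lagrangian subspace
\begin{equation}\label{eq:l}
\fl=\{(x,\eta):\ x\in\fk,\ \eta|_\fk=\beta(x,\cdot)\},\qquad\beta(x,y)=-f([\tilde x,\tilde y]).
\end{equation}
For $(k,\eta)\in L$, the equivariance of $\tau$ gives
$$k\alpha=-(kf)\circ\tau=\alpha-\eta\circ\partial.$$
Hence $L$ fixes $\alpha$, and $(\alpha,\fl)$ is a Dirac structure.

Conversely, let $(\alpha,\fl)$ be a Dirac structure. Its projection $\fk$ to $\fh$ is a subalgebra, which contains $\partial\fw$ because $\fl\supset\fd_\alpha^\perp$. Since $\fl$ is Lagrangian, it has the form \eqref{eq:l} for a unique $\beta\in\wedge^2\fk^*$. Since $\fl$ is a subalgebra, $\beta$ is a cocycle. Define
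$$\tilde\fk=\fk\oplus\R z,\qquad[x,y]_{\tilde\fk}=[x,y]-\beta(x,y)z,\qquad\tau m=\partial m-\alpha(m)z,$$
and let $f$ be the coefficient of $z$. The inclusion $\fl\subset\fd_\alpha$ says that $\beta(x,\partial m)=\alpha(xm)$ for all $x\in\fk$, which is \eqref{eq:tau}. The two constructions are mutually inverse. So Dirac structures correspond to Lie triples equipped with a form $f$, up to isomorphism of extensions.

Any other choice of $f$ is $f+\xi|_\fk$ with $\xi\in\fh^*$. It replaces $\alpha$ by $\alpha-\xi\circ\partial$, and $L$ by
$$\{(k,\eta+k\xi-\xi):\ (k,\eta)\in L\}=(1,-\xi)L(1,\xi).$$
This is the action of $(1,-\xi)\in D$. Conjugating the triple by $h$ is the action of $(h,0)$. These elements generate $D$, and Lemma \ref{lem:triple} completes the proof. \qed

\section{Intertwiners and double cosets}

Let $\rho_i$ be homogeneous 2-representations. For each of them, fix a Lie triple $(\fk_i,\tilde\fk_i,\tau_i)$ and a form $f_i$, and hence a Dirac structure $(\alpha_i,\fl_i)$.

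An intertwiner from $\rho_2$ to $\rho_1$ is given by a kernel. This is a measurable Hilbert bundle on $X_1\times X_2$, equivariant for $H$ with the twist $\Sigma_1\otimes\Sigma_2^{-1}$, on which $W$ acts trivially through $\tau_1\otimes\tau_2^{-1}$. The groupoid $H\ltimes(X_1\times X_2)$ is Morita equivalent to $(K_1\times K_2)\ltimes H$, and we take the resulting description as our definition. Let $\Gamma=\tilde K_1\times\tilde K_2$ act on $H$ by $h\mapsto k_1hk_2^{-1}$. The stabilizer $S_h$ has Lie algebra
$$\fs_h=\{(\tilde x_1,\tilde x_2):\ x_1=hx_2\}.$$
It contains the connected normal subgroup
$$W_h=\{(\tau_1(w),\tau_2(h^{-1}w)):\ w\in W\}.$$
The equivariance of $\tau_1$ and $\tau_2$ gives $\gamma W_h\gamma^{-1}=W_{\gamma h}$ for all $\gamma\in\Gamma$.

\begin{defi}
An {\bf intertwiner} from $\rho_2$ to $\rho_1$ is a $\Gamma$-bundle on $H$ on which $\exp(t_1z_1,t_2z_2)$ acts by $e^{i(t_1-t_2)}$, and on whose fiber at $h$ the group $W_h$ acts trivially for almost every $h$. We denote the category of intertwiners by $\Hom(\rho_2,\rho_1)$.
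\end{defi}

For fixed $w$, the map $h\mapsto(\tau_1(w),\tau_2(h^{-1}w))$ is a bisection of $\Gamma\ltimes H$, and so defines a unitary multiplier of $C_0(H)\rtimes\Gamma$. Therefore intertwiners are the representations of a quotient of this algebra. Its spectrum, with the Fell topology, is the space of irreducible intertwiners.

For $d=(h,\xi)\in D$, define $\varphi_d\in\fs_h^*$ and an irreducible $\Gamma$-bundle $M_d$ by
\begin{equation}\label{eq:phi}
\varphi_d(\tilde x_1,\tilde x_2)=f_1(\tilde x_1)-f_2(\tilde x_2)+\xi(x_1),\qquad M_d=M(h,\varphi_d).
\end{equation}

\begin{thm}\label{thm:morphisms}
The category $\Hom(\rho_2,\rho_1)$ is of type I. The map $d\mapsto M_d$ induces a homeomorphism from
$$L_1\backslash\{d\in D:\ d\alpha_2=\alpha_1\}/L_2$$
onto the space of irreducible intertwiners from $\rho_2$ to $\rho_1$.
\end{thm}
\pf The first assertion follows from Lemma \ref{lem:bundles}(i). By the same lemma, the irreducible $\Gamma$-bundles with the prescribed central character come from the closed invariant set
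$$Z=\{(h,F_1,F_2)\in H\times\tilde\fk_1^*\times\tilde\fk_2^*:\ F_1(z_1)=1,\ F_2(z_2)=-1\}.$$
Consider the two affine bundle projections from $H\times\fh^*\times\fh^*$ onto $Z$ and $D$ given by
\begin{equation}\label{eq:J}
J(h,\xi,\eta)=(h,\,f_1+\xi|_{\fk_1},\,-f_2+\eta|_{\fk_2}),\qquad\mu(h,\xi,\eta)=(h,\,\xi+h\eta).
\end{equation}
On $\fs_h$ we have $\eta(x_2)=(h\eta)(x_1)$. Hence the bundle attached to $J(h,\xi,\eta)$ is $M_{\mu(h,\xi,\eta)}$. The maps $J$ and $\mu$ are continuous, open and surjective. It follows that $d\mapsto M_d$ is a continuous open map onto the space of irreducible $\Gamma$-bundles with the prescribed central character.

We next determine its fibers. Let $l_i=(k_i,\eta_i)\in L_i$. Then $d'=l_1dl_2^{-1}$ has components
$$h'=k_1hk_2^{-1},\qquad\xi'=\eta_1+k_1\xi-h'\eta_2.$$
For $(\tilde x_1,\tilde x_2)\in\fs_{h'}$, formula \eqref{eq:L} gives
\begin{eqnarray*}
\varphi_{d'}(\tilde x_1,\tilde x_2)&=&f_1(\tilde x_1)+\eta_1(x_1)-f_2(\tilde x_2)-\eta_2(x_2)+(k_1\xi)(x_1)\\
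&=&(k_1f_1)(\tilde x_1)-(k_2f_2)(\tilde x_2)+(k_1\xi)(x_1).
\end{eqnarray*}
Thus $(h',\varphi_{d'})=(k_1,k_2)(h,\varphi_d)$, and $M_{d'}\cong M_d$.

Conversely, suppose that $M_{d'}\cong M_d$. The group $L_i$ projects onto $K_i$. By Lemma \ref{lem:bundles}(i) and the preceding computation, we may move $d$ within its double coset so that $h'=h$ and $\varphi_{d'}=\varphi_d$. Then
$$\xi'-\xi\in(\fk_1\cap h\fk_2)^\circ=\fk_1^\circ+h\fk_2^\circ.$$
Write $\xi'-\xi=\nu_1+h\nu_2$ with $\nu_i\in\fk_i^\circ$. Then $d'=(1,\nu_1)d(1,\nu_2)$ and $(1,\nu_i)\in L_i$. So the fibers are exactly the double cosets.

It remains to impose the condition on $W$. Since the family $W_h$ is equivariant, $M_d$ is an intertwiner if and only if $\pi_{\varphi_d}$ is trivial on $W_h$. By Theorem \ref{thm:classical}(i), this means that $\varphi_d$ vanishes on the Lie algebra of $W_h$. For $m\in\fw$, we have
$$\varphi_d\big(\tau_1m,\tau_2(h^{-1}m)\big)=-\alpha_1(m)+\alpha_2(h^{-1}m)+\xi(\partial m)=(d\alpha_2-\alpha_1)(m).$$
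The condition is therefore $d\alpha_2=\alpha_1$. It defines a closed union of double cosets, on which the map remains continuous and open. \qed\vspace{3mm}

We write $M_O$ for the irreducible intertwiner attached to a double coset $O$.

Composition is the convolution of kernels. Let $M\in\Hom(\rho_2,\rho_1)$ and $M'\in\Hom(\rho_3,\rho_2)$. The external product $M\boxtimes M'$ is a bundle on $H\times H$ for the group $\tilde K_1\times\tilde K_2\times\tilde K_2\times\tilde K_3$. We perform three operations on it.
\begin{itemize}
\item[\rm(a)] Restrict to the diagonal in $\tilde K_2\times\tilde K_2$. Its central subgroup $\exp(\R z_2)$ acts trivially, so that $K_2$ acts.
\item[\rm(b)] Descend along the free and proper action $(h,h')\mapsto(hk^{-1},kh')$ of $K_2$. By the imprimitivity theorem \cite{Williams}, this is an equivalence onto the category of $\tilde K_1\times\tilde K_3$-bundles on $(H\times H)/K_2$.
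\item[\rm(c)] Push forward along the multiplication $(H\times H)/K_2\to H$.
\end{itemize}
The result is denoted by $M\circ M'$. It is an intertwiner, because the elements $(\tau_1(w),\tau_2(h^{-1}w),\tau_3((hh')^{-1}w))$ act trivially on the fiber of $M\boxtimes M'$ at $(h,h')$. Each operation commutes with direct integrals. Composition is associative, since both triple compositions are the descent and push-forward of the triple external product. The identity of $\rho_1$ is the bundle $M_{L_1}$ attached to $d=1$.

\begin{thm}\label{thm:composition}
Let $M_O\in\Hom(\rho_2,\rho_1)$ and $M_{O'}\in\Hom(\rho_3,\rho_2)$ be irreducible. Then
$$M_O\circ M_{O'}\approx\int^\oplus_{O\times O'}M_{dd'}\ d(d,d').$$
In particular, $M_{O''}$ is weakly contained in $M_O\circ M_{O'}$ if and only if $O''$ lies in the closure of $OO'$ in $D$.
\end{thm}
\pf We follow the three operations. Let $J,\mu$ be the maps \eqref{eq:J} for the pair $(\rho_1,\rho_2)$, and $J',\mu'$ those for $(\rho_2,\rho_3)$. The bundle $M_O\boxtimes M_{O'}$ is irreducible. The manifold attached to it by Lemma \ref{lem:bundles}(ii), with $G=H\times H$, is
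$$\Omega=J(\mu^{-1}O)\times J'(\mu'^{-1}O').$$
The set $\mu^{-1}O$ is a union of fibers of $J$, and likewise for $O'$. Hence the Lebesgue class of $\mu^{-1}O\times\mu'^{-1}O'$ projects to the Lebesgue classes of both $\Omega$ and $O\times O'$.

Take $(h,\xi,\eta)\in\mu^{-1}O$ and $(h',\xi',\eta')\in\mu'^{-1}O'$, with images $d\in O$ and $d'\in O'$. Their product is
$$dd'=(g,\zeta),\qquad g=hh',\qquad\zeta=\xi+h\eta+h\xi'+g\eta'.$$
On the diagonal of $\tilde\fk_2\oplus\tilde\fk_2$, the terms $-f_2$ and $f_2$ cancel. So the corresponding point of $\Omega$ restricts to the form
$$(\tilde x_1,\tilde x_2,\tilde x_3)\longmapsto f_1(\tilde x_1)+\xi(x_1)+(\eta+\xi')(x_2)-f_3(\tilde x_3)+\eta'(x_3).$$
The stabilizer of $(h,h')$ is given by $x_1=hx_2=gx_3$. On it, this form equals
\begin{equation}\label{eq:restricted}
f_1(\tilde x_1)-f_3(\tilde x_3)+\zeta(x_1).
\end{equation}
By Lemma \ref{lem:bundles}(ii), the result of (a) is, up to multiplicity, the integral over $(d,d')\in O\times O'$ of the irreducible bundles given by the point $(h,h')$ and the form \eqref{eq:restricted}.

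We apply (b) and (c) to one of these bundles. The stabilizer of $(h,h')$ in $\tilde K_1\times K_2\times\tilde K_3$ projects isomorphically onto the stabilizer $S$ of its class in $\tilde K_1\times\tilde K_3$. The group $S$ is a connected subgroup of the stabilizer $S_g$ of $g\in H$, and
$$\fs=\{(\tilde x_1,\tilde x_3)\in\fs_g:\ x_1\in\fk_1\cap h\fk_2\cap g\fk_3\}.$$
By \eqref{eq:phi}, the form \eqref{eq:restricted} is $\varphi_{dd'}|_\fs$. Descent preserves the representation of the stabilizer. By induction in stages, the push-forward is the bundle on the orbit of $g$ induced from
$$\Ind_S^{S_g}\pi_{\varphi_{dd'}|_\fs}.$$
The extensions of $\varphi_{dd'}|_\fs$ to $\fs_g$ are the forms $\varphi_{(g,\zeta+\nu)}$ with
$$\nu\in(\fk_1\cap h\fk_2\cap g\fk_3)^\circ=\fk_1^\circ+h\fk_2^\circ+g\fk_3^\circ.$$
For $\nu=\nu_1+h\nu_2+g\nu_3$ with $\nu_i\in\fk_i^\circ$, we have
$$(g,\zeta+\nu)=(1,\nu_1)\,d\,(1,\nu_2)\,d'\,(1,\nu_3).$$
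Theorem \ref{thm:classical}(iii) now yields
$$M_O\circ M_{O'}\approx\int^\oplus_{O\times O'}\int^\oplus_{\fk_1^\circ\times\fk_2^\circ\times\fk_3^\circ}M_{(1,\nu_1)d(1,\nu_2)d'(1,\nu_3)}\ d\nu\ d(d,d').$$
Since $(1,\nu_i)\in L_i$, for each fixed $(\nu_1,\nu_2,\nu_3)$ the map
$$(d,d')\longmapsto\big((1,\nu_1)d(1,\nu_2),\ d'(1,\nu_3)\big)$$
is a diffeomorphism of $O\times O'$. The integration over $\nu$ therefore changes only multiplicities, which proves the formula.

A representation weakly contains exactly the irreducible ones in the support of its spectral measure. The Lebesgue class has full support in $O\times O'$, and $OO'$ is a union of double cosets. The last assertion thus follows from the homeomorphism in Theorem \ref{thm:morphisms}. \qed\vspace{3mm}

As a consequence, we obtain a form of Schur's lemma.

\begin{cor}\label{cor:schur}
There is a nonzero intertwiner from $\rho_2$ to $\rho_1$ if and only if $\alpha_1|_V$ and $\alpha_2|_V$ lie in the same $A$-orbit. If $M\circ M'$ is the identity of $\rho_1$ for some $M\in\Hom(\rho_2,\rho_1)$ and $M'\in\Hom(\rho_1,\rho_2)$, then $\rho_1$ and $\rho_2$ are isomorphic.
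\end{cor}
\pf The first assertion follows from Theorem \ref{thm:morphisms} and Proposition \ref{pro:transversal}. For the second, decompose $M$ and $M'$ as direct integrals. For almost every pair $M_O,M_{O'}$ of constituents, the spectral measure of $M_O\circ M_{O'}$ is concentrated at the double coset $L_1$. Since $L_1$ is closed, Theorem \ref{thm:composition} gives $OO'\subset L_1$. For $d\in O$ and $d'\in O'$, we then have $dL_2d'\subset L_1$, and hence $dL_2d^{-1}\subset L_1$. Both groups are connected of dimension $\dim\fh$, so they are equal. Also $d\alpha_2=\alpha_1$, and Theorem \ref{thm:objects} applies. \qed

\begin{ex}\rm
Let $\fw=0$. The Dirac structure $\fl=\fh$ corresponds to the trivial 2-representation, whose self-intertwiners are the unitary representations of $H$. Its double cosets are the coadjoint orbits, and their product is the sum in $\fh^*$. The Dirac structure $\fl=\fh^*$ corresponds to the regular 2-representation, whose self-intertwiners are the Hilbert bundles on $H$ under convolution.
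\end{ex}

\begin{ex}\rm
Consider the Lie 2-algebra $(\R\stackrel{0}{\longrightarrow}\R^3,\,l_2=0,\,l_3=\theta)$, where $\theta$ is the volume form. A Lagrangian subspace of $T^*_{\lambda\theta}\R^3$ is given by a subspace $\fk\subset\R^3$ and a form $\beta\in\wedge^2\fk^*$. For $\lambda=0$, all these pairs give 2-representations, and they are pairwise non-isomorphic. For $\lambda\neq0$, we get a subalgebra exactly when $\dim\fk\leq2$. Conjugation by $\exp x$ adds $\lambda\theta(x,\cdot,\cdot)|_\fk$ to $\beta$, so $\beta$ can be removed. Thus the homogeneous 2-representations over $\lambda\neq0$ correspond to the proper subspaces $\fk\subset\R^3$.

If $\fk=0$, the irreducible self-intertwiners form the group $\R^3$. If $\dim\fk=1$, then $\fk\oplus\fk^\circ$ is an ideal, and they form the Heisenberg group. If $\dim\fk=2$, there is one double coset for each nonzero element of $\R^3/\fk$, and a plane $\fk^*$ of double cosets over zero. This is the unitary dual of the Heisenberg group.
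\end{ex}

\section{Manin pairs and dressing orbits}

In this section, $\fq$ is a split solvable quadratic Lie algebra of split signature, and $Q$ is its simply connected group. A Manin pair is given by a Lagrangian subalgebra $\fl\subset\fq$. The following lemma is a real form of a theorem of Bordemann \cite{Bordemann}.

\begin{lem}\label{lem:ideal}
The Lie algebra $\fq$ has a Lagrangian ideal.
\end{lem}
\pf Let $I$ be a maximal isotropic ideal, and suppose that $U=I^\perp/I$ is nonzero. Then $U$ is a triangular module of split signature, on which $\fq$ acts by skew-symmetric operators. By maximality, it has no invariant isotropic line. A non-isotropic invariant line is acted on trivially, and its orthogonal complement is invariant. By induction on the dimension, $\fq$ acts trivially on $U$. Then every isotropic line is invariant, which is a contradiction. \qed

\begin{thm}\label{thm:manin}
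There is a split solvable Lie $2$-group, and for each Lagrangian subalgebra $\fl\subset\fq$ a homogeneous $2$-representation $\rho_\fl$ of it, with the following properties.
\begin{itemize}
\item[\rm(i)] $\rho_{\fl_1}$ and $\rho_{\fl_2}$ are isomorphic if and only if $\fl_1$ and $\fl_2$ are conjugate under $Q$.
\item[\rm(ii)] The category $\Hom(\rho_{\fl_2},\rho_{\fl_1})$ is of type I, and its space of irreducible objects is homeomorphic to $L_1\backslash Q/L_2$.
\item[\rm(iii)] The spectral measure class of $M_O\circ M_{O'}$ is the image of the Lebesgue class of $O\times O'$ under the multiplication of $Q$.
\end{itemize}
\end{thm}
\pf By Lemma \ref{lem:ideal}, $\fq\cong T^*_\theta\fa$ for a split solvable Lie algebra $\fa$ and a closed form $\theta\in\wedge^3\fa^*$. Apply Proposition \ref{pro:strict} to $(\fa,\R,[\theta])$, where $\R$ is the trivial module. Choose $\alpha\in\fw^*$ restricting to the identity on $V=\R$. By Proposition \ref{pro:transversal}, $\fd_\alpha/\fd_\alpha^\perp\cong\fq$. The preimage of $\fl$ in $\fd_\alpha$ is a Dirac structure, and we let $\rho_\fl$ be the corresponding 2-representation. The kernel of $D_\alpha\to Q$ lies in all the Lagrangian subgroups of $D_\alpha$. Hence this map identifies the double coset spaces and respects their products and Lebesgue classes. The three assertions are now Theorems \ref{thm:objects}, \ref{thm:morphisms} and \ref{thm:composition}. \qed\vspace{3mm}

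Let $(\fq,\fl,\fl')$ be a Manin triple. We call it {\bf complete} if $Q=L'L$. This always holds when $\fq$ is nilpotent, because the $L'$-orbit of the base point in $Q/L$ is then both open and closed. For a complete triple, $L$ acts on $L'\cong Q/L$ by dressing transformations, and the orbits are the symplectic leaves of the Poisson group $L'$ \cite{LuW}.

\begin{cor}\label{cor:dressing}
Let $(\fq,\fl,\fl')$ be a complete Manin triple with $\fq$ split solvable. The space of irreducible objects of $\Hom(\rho_\fl,\rho_\fl)$ is homeomorphic to the space of symplectic leaves of $L'$. For two leaves $\mathcal O$ and $\mathcal O'$, the spectral measure class of the product of the corresponding objects is the image of the Lebesgue class under the multiplication $\mathcal O\times\mathcal O'\to L'$. Moreover, $\Hom(\rho_{\fl'},\rho_\fl)$ is equivalent to the category of Hilbert spaces.
\end{cor}
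\pf The double cosets of $L$ are the sets $\mathcal OL$, where $\mathcal O$ is a dressing orbit. This gives the first assertion. For $a\in\mathcal O$, $b\in\mathcal O'$ and $l,l_1\in L$, the product $(al)(bl_1)$ lies in $a(l\cdot b)L$, where the dot denotes the dressing action. This action preserves the Lebesgue class of $\mathcal O'$, so the second assertion follows from Theorem \ref{thm:manin}(iii). Finally, $L\backslash Q/L'$ is a point. Thus every object of $\Hom(\rho_{\fl'},\rho_\fl)$ is a multiple of a single irreducible one. \qed\vspace{3mm}

The last assertion gives an action of $\Hom(\rho_\fl,\rho_\fl)$ on the category of Hilbert spaces, as one expects for the representations of a quantum group. We do not compare this category with the formal quantizations of the Lie bialgebra $\fl$.

\end{document}
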